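\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vv}{v}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\inj}{inj}

\begin{document}
\title[Limits of sequences of large essential girth]{A short construction of limits for graph sequences of large essential girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of P.~E.~Frenkel's theorem that regular graph sequences of large essential girth, with monotone sizes and degree bounds, have Hausdorff limits and, under a concavity condition, Euclidean limits. A single construction proves both statements and shows that concavity is not needed: two numbers are joined if certain binary digits of their sum vanish and the sum, modulo 1, is below a threshold. No Hausdorff measure has to be calculated exactly.

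We also give direct proofs of Frenkel's two existence theorems for non-regular sequences. The acyclic reversible kernel in the second of these turns out to come from a graphoning.
\end{abstract}

\maketitle
\tableofcontents

\noindent\textbf{Notations and terminology.} Unless stated otherwise, a graph $G$ is finite and simple; it has $\vv(G)$ nodes and $\e(G)$ edges. We write $N(p)$ for the set of neighbors of $p$, and $C_k$ and $P_k$ for the cycle and the path with $k$ nodes. Homomorphisms $F\to G$ are counted by $\hom(F,G)$, injective ones by $\inj(F,G)$. The test graph $F$ is always connected.

The fractional part of a real number $x$ is $\fr x\in[0,1)$. All measurable spaces are compact metrizable spaces with their Borel sets. Statements in \cite{F} are cited by their numbers in the arXiv version.

\section{Graph convergence and graphonings}

Frenkel \cite{F} introduced a convergence notion that contains dense and Benjamini--Schramm graph convergence as its two extremes; see \cite{L} for these two theories. We recall his definitions.

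\begin{Def}
A sequence $(G_n,d_n)$ is \emph{admissible} if $d_n\ge1$ and no degree in $G_n$ exceeds $d_n$. Its \emph{homomorphism densities} are given by
\[t(F,G,d)=\frac{\hom(F,G)}{\vv(G)d^{\vv(F)-1}}.\]
It is \emph{$\alpha$-regular} if $|N(p)|/d_n\to\alpha$ in probability for a uniform random node $p$ of $G_n$. It has \emph{large essential girth} if $\inj(C_k,G_n)=o\left(\vv(G_n)d_n^{k-1}\right)$ for each $k\ge3$.
\end{Def}

A \emph{sub-Markov kernel} on $X$ assigns to each $x\in X$, measurably, a measure $\deg(x)$ on $X$ of total mass $\le1$. Its $k$-step kernel is $\deg^k$, with $\deg^0(x)=\delta_x$. Given a probability measure $\la$, the kernel is \emph{reversible}, and $\la$ is \emph{involution-invariant}, if the measure $\mathrm d\deg(x)(y)\dd\la(x)$ on $X^2$ is symmetric. The kernel is \emph{acyclic} if $\deg^k(x)\perp\deg(x)$ for $\la$-a.e.\ $x$ and all $k\ne1$.

\begin{Def}
A \emph{graphoning} $\mathbf G=(X,\la,\mu,W)$ consists of a probability measure $\la$ on $X$, an arbitrary measure $\mu$ on $X$, and a symmetric measurable $W:X^2\to[0,1]$, such that
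\[\deg(x)(A)=\int_AW(x,y)\dd\mu(y)\]
is a reversible sub-Markov kernel. We put $N(x)=\{y:W(x,y)>0\}$.

Label the nodes of $F$ by $0,\dots,v-1$ so that each $k\ge1$ has a smaller neighbor, and let $p(k)$ be the largest such neighbor. Set
\begin{equation}\label{density}
t(F,\mathbf G)=\int_X\int_X\cdots\int_X\prod_{jk\in E(F)}W(x_j,x_k)\dd\mu(x_{v-1})\cdots\mathrm d\mu(x_1)\dd\la(x_0).
\end{equation}
We call $\mathbf G$ a \emph{true limit} of $(G_n,d_n)$ if $t(F,G_n,d_n)\to t(F,\mathbf G)$ for all $F$.
\end{Def}

Although $\mu$ need not be $\sigma$-finite, \eqref{density} makes sense, since $W(x_{p(k)},x_k)\dd\mu(x_k)$ is the sub-probability measure $\deg(x_{p(k)})$. Our calculations of \eqref{density} will be valid for every labeling.

A \emph{gauge function} is a nondecreasing right-continuous function $h\ge0$ on a right neighborhood of $0$. Its \emph{Hausdorff measure} is
\[\mu(A)=\lim_{\delta\to0}\inf\sum_ih(\diam A_i),\]
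the infimum being over finite or countable covers of $A$ by sets of diameter $<\delta$.

\begin{Def}
A true limit of $(G_n,d_n)$ is a \emph{Hausdorff limit} if $X$ is a metric space, $\la$ is one-dimensional Hausdorff measure, and $\mu$ is the Hausdorff measure of a gauge function with $h(1/\vv(G_n))\sim1/d_n$. It is a \emph{Euclidean limit} if, moreover, $X=[0,1]$ with its usual metric, so that $\la$ is Lebesgue measure.
\end{Def}

\begin{Th}\label{main}
Let $0\le\alpha\le1$. Every $\alpha$-regular sequence $(G_n,d_n)$ of large essential girth with $\vv(G_n)<\vv(G_{n+1})$ and $d_n\le d_{n+1}$ for all $n$ has a Euclidean limit in which $W$ is $\{0,1\}$-valued.
\end{Th}

This contains both parts of \cite[Theorem 4.36]{F}, where the limit is Hausdorff in general, and Euclidean if $1/\vv(G_n)\mapsto1/d_n$ is concave. Hypercubes and incidence graphs of projective planes are the standard examples.

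The only earlier proof that we know is the original one, which has two constructions \cite[Lemma 4.35]{F}. The Hausdorff limit is an infinite product of circulant graphs. The Euclidean limit comes from a Cantor set in a mixed radix system, whose bases must satisfy divisibility and approximation conditions. The measure of that set is calculated exactly, by comparing arbitrary covers with the natural ones level by level; this is the long step, and it relies on concavity.

From \cite{F} we keep the idea of making a graph out of a Cantor set defined by digits, and of destroying cycles by carries. However, we only show that the measure of our set is between $1$ and $6$, and then cut off a piece of measure $\alpha$. This is possible because we join $x$ and $y$ according to $x+y$, as in a Cayley sum graph, so the set needs no symmetry. Binary digits then suffice, and all cycles are excluded at once by flipping one digit.

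Sections~\ref{trees} and~\ref{euclid} prove Theorem~\ref{main}. Section~\ref{markov}, which is independent of Section~\ref{euclid}, proves the other two existence theorems \cite[Theorems 5.10 and 5.12]{F}. No result of \cite{F} is assumed.

\section{Densities of trees and cycles}\label{trees}

The following facts are in \cite[Section 1]{F}. We include short proofs.

\begin{Lemma}\label{finite}
Let $(G_n,d_n)$ be admissible.
\begin{itemize}
\item[(a)] If it is $\alpha$-regular, then $t(F,G_n,d_n)\to\alpha^{\e(F)}$ for all trees $F$.
\item[(b)] If it has large essential girth and $d_n\to\infty$, then $t(F,G_n,d_n)\to0$ for all other $F$.
\item[(c)] If the assumptions of both (a) and (b) hold and $\alpha>0$, then $\vv(G_n)/d_n\to\infty$.
\end{itemize}
\end{Lemma}

\begin{proof}
We drop the subscript $n$.

(a) Let $F'$ be $F$ with a leaf removed, and let $o$ be the neighbor of that leaf. At most $d^{\vv(F')-1}$ homomorphisms $F'\to G$ send $o$ to a given node $p$, and each has $|N(p)|$ extensions to $F$. Hence
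\[|t(F,G,d)-\alpha t(F',G,d)|\le\mathbb E\bigl||N(p)|/d-\alpha\bigr|\to0,\]
and induction applies.

(b) If $F\supseteq C_k$, then $t(F,G,d)\le t(C_k,G,d)$, since a homomorphism of $C_k$ has at most $d^{\vv(F)-k}$ extensions. At most $\binom k2\vv(G)d^{k-2}$ homomorphisms of $C_k$ are non-injective, so $t(C_k,G,d)\to0$.

(c) Cauchy--Schwarz, applied to the numbers $|N(p)\cap N(q)|$, gives $\hom(C_4,G)\ge\hom(P_3,G)^2/\vv(G)^2$. That is, $t(C_4,G,d)\ge t(P_3,G,d)^2d/\vv(G)$. Now use (a) and (b).
\end{proof}

In a graphoning, one condition on two-step walks excludes all cycles.

\begin{Lemma}\label{nocycles}
Let $\mathbf G$ be a graphoning with $\{0,1\}$-valued $W$, such that
\begin{equation}\label{twostep}
\deg^2(x)(N(x'))=0\qquad\text{for all }x,x'\in X.
\end{equation}
Then $t(F,\mathbf G)=0$ unless $F$ is a tree, and the kernel of $\mathbf G$ is acyclic.
\end{Lemma}

\begin{proof}
If $F$ is not a tree, then it has an edge $jk$ with $j<i=p(k)$. Bound the integrand of \eqref{density} by $W(x_j,x_k)\prod_{l\ge1}W(x_{p(l)},x_l)$. Integration in $x_k$ gives $\deg(x_i)(N(x_j))$, and integration in $x_i$ turns this into $\deg^2(x_{p(i)})(N(x_j))=0$. The other variables with labels above $i$ only contribute factors $\le1$.

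The measure $\deg(x)$ is concentrated on $N(x)$, and this set is $\deg^k(x)$-null for $k\ge2$ by \eqref{twostep}. Finally, $\deg(x)(\{x\})^2\le\deg^2(x)(N(x))=0$ settles $k=0$.
\end{proof}

\section{Euclidean limits of regular sequences}\label{euclid}

\subsection{A Cantor set}

\begin{Lemma}\label{cantor}
Let $h$ be a gauge function such that $h(0)=0$ and $h(x)/x\to\infty$ as $x\to0$, and let $\mu$ be its Hausdorff measure on $\R$. For any $0\le\alpha\le1$, there is a compact set $S\subset[0,1)$ with $\mu(S)=\alpha$ such that, for every $z\in\R$,
\begin{equation}\label{escape}
\fr{s-s'+z}\notin S\qquad\text{for $\mu\times\mu$-a.e.\ }(s,s')\in S^2.
\end{equation}
\end{Lemma}

The existence of linear sets of positive finite measure for gauge functions that need not be concave goes back to Dvoretzky \cite{D}. The lower estimate below is the usual mass distribution argument \cite[Chapter 4]{Fa}.

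\begin{proof}
\emph{The digits.} Fix $n_0$ such that $2^nh(2^{-n})\ge3$ for $n\ge n_0$. Let $I$ be an inclusion-minimal set of positive integers for which $m(n)=|I\cap[1,n]|$ satisfies
\begin{equation}\label{lower}
2^{m(n)}h(2^{-n})\ge3\qquad\text{for all }n\ge n_0.
\end{equation}
To get one, start with all positive integers, and delete $1,2,\dots$ in turn whenever \eqref{lower} permits. The set $I$ is infinite because $h(2^{-n})\to0$. No $j\in I$ can be deleted, so for each $j\in I$ there is an $n\ge j$ with
\begin{equation}\label{upper}
2^{m(n)}h(2^{-n})<6.
\end{equation}
Thus \eqref{upper} holds for infinitely many $n$. Since $2^nh(2^{-n})\to\infty$, it follows that the complement of $I$ is also infinite.

Consider the compact set
\[K=\Bigl\{\sum_{j\in I}a_j2^{-j}:a_j\in\{0,1\}\Bigr\}\subset[0,1).\]
None of these binary expansions ends in all ones. Let $\nu$ be the atomless probability measure on $K$ obtained by choosing the $a_j$ by independent fair coin tosses.

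\medskip
\emph{The measure.} The half-open dyadic intervals of length $2^{-n}$ cut $K$ into $2^{m(n)}$ nonempty pieces. These are translates of each other, and each has $\nu$-measure $2^{-m(n)}$. By \eqref{upper}, these covers give $\mu(K)\le6$. As $\mu$ is translation invariant, it also gives equal mass to the pieces, so $\mu|_K=\mu(K)\nu$.

An interval $J$ with $2^{-n}\le\diam J<2^{1-n}$ meets at most three of the pieces. If $n\ge n_0$, then \eqref{lower} yields
\[\nu(J)\le3\cdot2^{-m(n)}\le h(2^{-n})\le h(\diam J).\]
Summing over any cover of $K$ by short intervals, we get $\mu(K)\ge1$. The function $u\mapsto\mu(K\cap[0,u])$ is continuous and vanishes at $0$, so some $S=K\cap[0,u]$ has measure $\alpha$.

\medskip
\emph{The flip.} Let $s$ and $s'$ be independent with distribution $\nu$, and let their digits be $a_j$ and $a'_j$. For \eqref{escape}, it is enough to show that $y=\fr{s-s'+z}$ is almost surely outside $K$.

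There are infinitely many $j\ge2$ such that $j\in I$ and $j-1\notin I$. For these, let $E_j$ be the event that digit $j-1$ of $y$ is zero, i.e., that $\fr{2^{j-2}(s-s'+z)}<1/2$. If $y\in K$, then every $E_j$ occurs. Since $j-1\notin I$, the event $E_j$ depends only on the digits of $s$ and $s'$ in positions $\ge j$. Changing $(a_j,a'_j)$ from $(0,1)$ to $(1,0)$ adds $2^{1-j}$ to $s-s'$, which flips digit $j-1$ of $y$. So, given all digits in positions $>j$, the probability of $E_j$ is at most $3/4$. By successive conditioning, any $r$ of these events occur together with probability at most $(3/4)^r$. Let $r\to\infty$.
\end{proof}

\subsection{The limit graphoning}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X=[0,1]$ and let $\la$ be Lebesgue measure.

\medskip
\emph{Unbounded $d_n$.} Put $h(0)=0$ and $h(1/\vv(G_n))=1/d_n$, and interpolate linearly. This is a gauge function; let $\mu$ be its Hausdorff measure. By Lemma~\ref{finite}, we need a graphoning in which trees have density $\alpha^{\e(F)}$ and all other $F$ have density $0$. For $\alpha=0$, take $W=0$. For $\alpha>0$, Lemma~\ref{finite}(c) shows that $h(x)/x\to\infty$, because $h(x)/x$ is monotone between consecutive interpolation points. Take $S$ from Lemma~\ref{cantor}, and set
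\[W(x,y)=1\ \text{ if }\fr{x+y}\in S,\qquad W(x,y)=0\ \text{ otherwise.}\]
This is a symmetric Borel function. The measure $\mu$ is translation invariant and atomless, so $\deg(x)$ is the image of $\mu|_S$ under $s\mapsto\fr{s-x}$:
\[\deg(x)(A)=\int_S\mathbf 1_A(\fr{s-x})\dd\mu(s).\]
Here $\mu|_S$ is finite, so Fubini's Theorem applies. It shows that $\deg$ is a kernel. It also shows reversibility, because each map $x\mapsto\fr{s-x}$ is an involution of $[0,1)$ that preserves $\la$. Every $\deg(x)$ has mass $\alpha$, so we have a graphoning in which trees have density $\alpha^{\e(F)}$.

Two steps from $x$, using first $s'$ and then $s$, lead to $\fr{s-s'+x}$. This point is in $N(x')$ exactly when $\fr{s-s'+x+x'}\in S$. Thus \eqref{escape} gives \eqref{twostep}, and all other densities vanish by Lemma~\ref{nocycles}.

\medskip
\emph{Bounded $d_n$.} This is the familiar graphing of a regular tree, cf.\ \cite[Chapter 18]{L}. Let $d_n\to d<\infty$ and $h=1/d$, so $\mu$ is counting measure divided by $d$. Degrees are integers, so $r=\alpha d$ is an integer, and all but $o(\vv(G_n))$ nodes have degree $r$. There are $o(\vv(G_n))$ cycles of each length, and degrees are bounded. Hence, for any fixed radius, the ball around all but $o(\vv(G_n))$ nodes is a ball of the $r$-regular tree $T$. Therefore $t(F,G_n,d_n)\to H(F)/d^{\vv(F)-1}$, where $H(F)$ counts the homomorphisms $F\to T$ with the image of one node prescribed.

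The tree $T$ is the Cayley graph of $\Gamma=\langle g_1,\dots,g_r\mid g_i^2=1\rangle$. The shift action of $\Gamma$ on $[0,1]^\Gamma$ preserves the product measure and is almost everywhere free. Any atomless standard Borel probability space is Borel isomorphic to $([0,1],\la)$ \cite[Theorem 17.41]{K}. So $\Gamma$ has a $\la$-preserving Borel action on $[0,1]$ that is free on an invariant Borel set $Y$ of measure $1$. Let $W$ be the indicator of the pairs $(x,g_ix)$ with $x\in Y$. Then $\deg(x)=\frac1d\sum_i\delta_{g_ix}$ on $Y$, and $\deg(x)=0$ elsewhere. This sub-Markov kernel is reversible because the $g_i$ are $\la$-preserving involutions. Each orbit in $Y$ spans a copy of $T$, so \eqref{density} equals $H(F)/d^{\vv(F)-1}$.
\end{proof}

\section{Limits of non-regular sequences}\label{markov}

For a tree $F$, formula \eqref{density} involves only $\la$ and the kernel. Namely, let $F$ be rooted, and let $F_1,\dots,F_k$ be the subtrees rooted at the children of the root. For any sub-Markov kernel, define the \emph{tree functions} by
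\begin{equation}\label{rec}
t_F(x)=\prod_{i=1}^k\int t_{F_i}\dd\deg(x),
\end{equation}
the empty product being $1$. The density of $F$ is then $\int t_F\dd\la$.

\subsection{Consistent measure sequences}

We recall the space $M$ of \cite[Section 5]{F}. Let $M_0$ be a point, and let $M_{r+1}$ be the compact metrizable space of sub-probability measures on $M_r$, with the weak topology. Let $f_0:M_1\to M_0$ be constant, and let $f_r=(f_{r-1})_*:M_{r+1}\to M_r$. The compact space $M$ consists of the sequences $\sigma=(\sigma_r)_{r\ge0}$ with $f_r(\sigma_{r+1})=\sigma_r$. By Kolmogorov's extension theorem, there is a unique measure $\deg(\sigma)$ on $M$ whose projection to $M_r$ is $\sigma_{r+1}$ for every $r$. This is the canonical kernel on $M$.

\begin{Th}\label{unique}
Let $(G_n,d_n)$ be admissible, and suppose that $t(F,G_n,d_n)$ has a limit $t(F)$ for each tree $F$. Then exactly one involution-invariant Borel probability measure $\la$ on $M$ has tree densities $t(F)$.
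\end{Th}

This is \cite[Theorem 5.10]{F}. The fact that tree functions separate the points of $M$ is due to Frenkel, and its use together with the Stone--Weierstrass Theorem appears, for graphons, in the work of Greb\'{\i}k and Rocha \cite{GR}. We observe that this fact also gives involution invariance, which amounts to moving the root of a tree along an edge. The embedding in the Hilbert cube, the kernel preserving maps, and the weak closedness of the set of invariant measures, all used in \cite{F}, can then be omitted.

\begin{proof}
For rooted trees of height $\le r$, define continuous functions $t^r_F$ on $M_r$ by $t_F^0=1$ and
\[t^{r+1}_F(\sigma_{r+1})=\prod_i\int_{M_r}t^r_{F_i}\dd\sigma_{r+1}.\]
By induction, $t_F(\sigma)=t_F^r(\sigma_r)$. Gluing trees at their roots multiplies their functions, so the $t_F^r$ span a unital algebra. If they separate the points of $M_r$, then this algebra is dense in $C(M_r)$ by Stone--Weierstrass. Their integrals, which are among the $t_F^{r+1}$, then separate the points of $M_{r+1}$. So we have separation for all $r$. By Stone--Weierstrass again, \emph{the tree functions span a dense subspace of $C(M)$}.

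For the nodes $p$ of $G_n$, define $\sigma(p)$ by $\sigma_{r+1}(p)=\frac1{d_n}\sum_{q\in N(p)}\delta_{\sigma_r(q)}$. Induction on $r$ gives $\sigma(p)\in M$, and comparing projections gives $\deg(\sigma(p))=\frac1{d_n}\sum_{q\in N(p)}\delta_{\sigma(q)}$. By \eqref{rec}, the number $d_n^{\e(F)}t_F(\sigma(p))$ counts the homomorphisms $F\to G_n$ that send the root to $p$. Thus the distribution $\la_n$ of $\sigma(p)$, for uniform $p$, satisfies $\int t_F\dd\la_n=t(F,G_n,d_n)$. By density, the $\la_n$ converge weakly, and their limit $\la$ is the only probability measure such that $\int t_F\dd\la=t(F)$ for all rooted trees $F$.

Join the roots of two rooted trees $F$ and $F'$ by an edge to get a tree $F''$, rooted at the root of $F$. For any measure $\la$, \eqref{rec} gives
\[\int t_{F''}\dd\la=\iint t_F(\sigma)t_{F'}(\tau)\dd\deg(\sigma)(\tau)\dd\la(\sigma).\]
Swapping $F$ and $F'$ moves the root of $F''$ across the new edge. The products $t_F(\sigma)t_{F'}(\tau)$ span a dense subspace of $C(M^2)$. Therefore $\la$ is involution-invariant if and only if its tree densities do not depend on the root. The numbers $t(F)$ do not, which finishes the proof.
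\end{proof}

\subsection{An acyclic graphoning}

\begin{Th}\label{acyclic}
Under the assumptions of Theorem~\ref{unique}, there is a graphoning $\mathbf G$ with acyclic kernel such that $t(F,\mathbf G)=t(F)$ for all trees $F$. If the sequence has large essential girth and $d_n\to\infty$, then $\mathbf G$ is a true limit of it.
\end{Th}

In \cite[Theorem 5.12]{F}, only an acyclic reversible kernel is obtained, by multiplying $M$ with a regular Hausdorff graphoning. We use parabolas instead, as in the Sidon sets of Erd\H os and Tur\'an \cite{ET}. An uncountable sum of measures, like the one below, also serves as $\mu$ in \cite[Proposition 4.23]{F}.

\begin{proof}
Let $\T=\R/\Z$, and equip $X=M\times\T^2$ with the product of $\la$ from Theorem~\ref{unique} and Haar measure. Fix a Borel injection $c:M\to[1,2]$, and put
\[\gamma_{\sigma\tau}(u)=\left(u,(c(\sigma)+c(\tau))u^2\right)\in\T^2\qquad(\sigma,\tau\in M,\ 0\le u<1).\]
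Let $W((\sigma,x),(\tau,y))$ be $1$ if $x+y=\gamma_{\sigma\tau}(u)$ for some $u$, and $0$ otherwise. This function is symmetric, and it is Borel since $x+y$ determines $u$.

For $\xi=(\sigma,x)$, let $\kappa(\xi)$ be the distribution of $(\tau,\gamma_{\sigma\tau}(u)-x)$, where $\tau$ is chosen according to $\deg(\sigma)$ and $u$ is uniform and independent. This sub-probability measure is atomless and concentrated on $N(\xi)$. The kernel $\kappa$ is reversible, because $\deg$ is, $\gamma_{\sigma\tau}=\gamma_{\tau\sigma}$, and reflections of $\T^2$ are measure preserving involutions. The projection of $\kappa(\xi)$ to $M$ is $\deg(\sigma)$, so by \eqref{rec} the tree densities are still $t(F)$.

We claim that
\begin{equation}\label{sidon}
\kappa(\xi)(N(\xi'))=0\qquad\text{if }\xi\ne\xi'.
\end{equation}
Write $\xi'=(\sigma',x')$ and fix $\tau$. If $(\tau,\gamma_{\sigma\tau}(u)-x)\in N(\xi')$, then
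\[(c(\sigma)+c(\tau))u^2+b=(c(\sigma')+c(\tau))(u+a)^2\]
for one of the countably many representatives $(a,b)\in\R^2$ of $x'-x$. This equation is an identity in $u$ only if $\sigma=\sigma'$ and $a=b=0$. So only countably many $u$ are possible, proving \eqref{sidon}.

Define a measure by $\mu(A)=\sum_{\xi\in X}\kappa(\xi)(A)$. By \eqref{sidon}, we have $\mu(A\cap N(\xi))=\kappa(\xi)(A)$, so we get a graphoning with kernel $\kappa$. Again by \eqref{sidon}, $\kappa^2(\xi)(N(\xi'))\le\kappa(\xi)(\{\xi'\})=0$ for all $\xi,\xi'$. Lemmas~\ref{nocycles} and~\ref{finite}(b) complete the proof.
\end{proof}

\end{document}
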